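\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle_{\mathcal{E}'}}

\begin{document}

\title[Limiting absorption at a corner by an index count]{The Neumann--Poincar\'e operator of a corner: limiting absorption and absolute continuity by an index count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perfekt's theorems on the Neumann--Poincar\'e operator of a plane curve with a corner: the limiting absorption principle, the discreteness of the eigenvalues, and the absolute continuity and simplicity of the remaining spectrum. A count of Fredholm indices replaces the regularity theory in the critical Sobolev space. The proof also shows that eigenvalues cannot accumulate at the endpoints of the essential spectrum.
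\end{abstract}

\maketitle

\section{Introduction}

Consider a Jordan curve $\Gamma \subset \C$ that is of class $C^3$ apart from one corner, of interior angle $\alpha \in (0,2\pi) \setminus \{\pi\}$. We parametrize it counterclockwise by arc length. The parametrization $z$ is $2\ell$-periodic and $C^3$ on $[0,2\ell]$, and the corner is $z(0) = 0$. Functions on $\Gamma$ are regarded as functions of $s \in [-\ell,\ell]$. The plasmon resonances of an inclusion bounded by $\Gamma$ are governed by the Neumann--Poincar\'e (NP) operator
\begin{equation} \label{eq:K}
Kf(s) = \int_{-\ell}^{\ell} K(s,t) f(t) \, dt, \qquad K(s,t) = \frac{1}{\pi} \mim \frac{z'(t)}{z(t) - z(s)}.
\end{equation}
This is the double layer kernel $\langle y-x, n_y\rangle / (\pi |x-y|^2)$ in complex notation.

Fields of finite energy correspond to the space $H^{1/2}(\Gamma)$. It has an equivalent inner product $\ip{\cdot}{\cdot}$, recalled in Section~\ref{sec:prelim}, that makes $K$ self-adjoint. Spectral terms refer to this Hilbert space unless another space is named. Put
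$$a = |1 - \alpha/\pi|, \qquad b = \sin(\pi a/2).$$
The essential spectrum of $K$ was found to be $[-a,a]$ in \cite{PP17, BZ19}, and it can contain eigenvalues \cite{LS19}. Its finer structure was determined by Perfekt \cite[Theorems~A, B, and C]{Per21}, and we know of no other proof of those three theorems. Our purpose is to give a simpler one.

\begin{main} \label{thm:A}
The number $1$ is a simple eigenvalue of $K$. The other eigenvalues form an at most countable subset of $(-1,1)$, symmetric about $0$, which has no accumulation point except possibly $0$. Every nonzero eigenvalue has finite multiplicity.
\end{main}

This is slightly stronger than \cite[Theorem~A]{Per21}, which also allows accumulation at $\pm a$.

The limiting absorption principle is expressed through the even function
$$k(\zeta) = \frac{\sin(\pi a \zeta)}{\sin (\pi \zeta)}$$
and the strip $\Pi = \{\zeta : |\mre \zeta| < 1/2\}$. By Lemma~\ref{lem:symbol} below, $\Sigma = k(1/2 + i\R) \cup \{0\}$ is a Jordan curve. If $\widetilde\Sigma$ denotes its interior, then the restriction of $k$ to the lower half of $\Pi$ has a holomorphic inverse
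$$\mu \colon D = \widetilde\Sigma \setminus [a,b] \to \{\zeta \in \Pi : \mim \zeta < 0\}.$$
To treat all angles and both halves of the spectrum together, fix $\epsilon \in \{1,-1\}$ and let
$$A = \epsilon K, \qquad \eta = \epsilon \sgn(\pi - \alpha).$$
Choose $\phi \in C_c^\infty([0,\ell))$ equal to $1$ near $0$. For $\zeta \in \Pi$, define $q_\zeta \in L^2(\Gamma)$ by
$$q_\zeta(s) = \phi(s) s^\zeta, \quad q_\zeta(-s) = \eta \, q_\zeta(s), \qquad 0 < s \leq \ell.$$
The case $A = K$, $\alpha < \pi$ of the next result is \cite[Theorem~B]{Per21}.

\begin{main} \label{thm:B}
Let $\lambda \in \widetilde\Sigma$ and $\mim \lambda > 0$. For each $g \in H^1(\Gamma)$ there is exactly one pair $H_\lambda g = (c, f) \in \C \oplus H^1(\Gamma)$ with
$$(A - \lambda)^{-1} g = c \, q_{-\mu(\lambda)} + f.$$
The operators $H_\lambda \colon H^1(\Gamma) \to \C \oplus H^1(\Gamma)$ are bounded and continue meromorphically to $\lambda \in D$. The poles in $(0,a)$ are simple, and they are precisely the eigenvalues of $A$ in that interval.

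If $u \in (0,a)$ is not an eigenvalue, then $(A - u - iy)^{-1} g$ converges in $L^2(\Gamma)$ as $y \to 0^+$. The limit is the only solution of $(A-u)h = g$ in $\C q_{-\mu(u)} + H^1(\Gamma)$.
\end{main}

Let $E$ be the projection-valued measure of $A$, and write $\nu_{g,h} = \ip{E(\cdot) g}{h}$.

\begin{main} \label{thm:C}
The operator $A$ has no singular continuous spectrum. Its absolutely continuous spectrum is $[-a,a]$ and has multiplicity $1$. For $g, h \in H^1(\Gamma)$, the measure $\nu_{g,h}$ is the sum of point masses at eigenvalues and a measure $\tau_{g,h}(u) \, du$, where $\tau_{g,h} \in L^1(-a,a)$ is real analytic on $(-a,0)$ and on $(0,a)$.
\end{main}

In \cite[Theorem~C]{Per21} the density is also called continuous. In accordance with the proof given there, and with \cite[Example~1]{Per21}, we understand this as continuity on the two open intervals. Nothing is claimed about the density at $0$ or $\pm a$.

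\section{Plan of the proof}

As in \cite{Per21}, we apply the analytic Fredholm theorem to the operators
\begin{equation} \label{eq:T}
T(\zeta) \colon \C \oplus H^1(\Gamma) \to H^1(\Gamma), \qquad T(\zeta)(c,f) = (A - k(\zeta))(c q_\zeta + f),
\end{equation}
and read off the spectral measure from the jump of the continued resolvent. The main work in \cite{Per21} is to show that these operators are onto for suitable $\zeta$. This is done by deriving the corner asymptotics of an arbitrary $H^{1/2}$-solution, which calls for Mellin analysis at the critical Sobolev index.

That step can be omitted. On $H^1(\Gamma)$, the operator $A - k(\zeta)$ has index $-1$, by a winding number computation in $L^2$. Hence $T(\zeta)$ has index $0$, and it is enough that it be injective. For $\mre \zeta > 0$ and $\mim \zeta \neq 0$, injectivity is immediate from self-adjointness.

Section~\ref{sec:prelim} lists the quoted results, none of which concerns corners. In Section~\ref{sec:wedge} we compare $\Gamma$ with its tangent wedge. One kernel estimate does the work of both the curvature expansions of \cite{C83, CS83} and the parametrix construction in \cite{Per21}. Section~\ref{sec:gamma} contains the index count and the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. In Section~\ref{sec:res} we observe that the jump of the resolvent has rank exactly one, which gives Theorem~\ref{thm:C}. The formula for the essential spectrum, an input in \cite{Per21}, is not needed.

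Several of the ideas have a history. The splitting of $K$ into a corner part and a compact part goes back to Carleman \cite{Carl16} and Radon \cite{Rad19}, and the Fredholm theory of $K$ on $L^2(\Gamma)$ is known \cite{Shele90, Mit02}. Adjoining outgoing singular functions to reach index zero is a standard device for elliptic boundary value problems \cite{NP94}. Bonnet-Ben Dhia, Chesnel, and Claeys \cite{BCC13} used such an enlarged space for a sign-changing transmission problem with a corner. Using $\zeta$ rather than $\lambda$ as the variable imitates the use of momentum rather than energy in scattering on the line.

\section{Preliminaries} \label{sec:prelim}

\subsection{Layer potentials}
Since $K$ is unaffected by dilations, we may assume that $\Gamma$ has logarithmic capacity less than $1$. Let $K^*$ be the $L^2$-adjoint of $K$, and let
$$Sf(s) = -\frac{1}{2\pi} \int_{-\ell}^{\ell} \log|z(s) - z(t)| \, f(t) \, dt.$$
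The following standard facts hold on every Lipschitz Jordan curve so normalized. They are also taken as known in \cite{Per21}.

\begin{itemize}
\item[(L1)] $S \colon L^2(\Gamma) \to H^1(\Gamma)$ is an isomorphism, and $KS = SK^*$ \cite{Ver84, PP14}.
\item[(L2)] $S$ extends to an isomorphism $H^{-1/2}(\Gamma) \to H^{1/2}(\Gamma)$. The form $\ip{f}{h} = \langle f, S^{-1} h \rangle_{L^2}$ is an equivalent inner product on $H^{1/2}(\Gamma)$, in which $K$ is bounded and self-adjoint \cite{KPS07, PP14}.
\item[(L3)] The eigenvalue $1$ of $K$ is simple. The other eigenvalues lie in $(-1,1)$ and form a set symmetric about $0$; see \cite[Section~3]{PP14} and \cite[Theorem~2.1]{HKL17}.
\end{itemize}
By (L1), the formula for $\ip{f}{h}$ also defines a bounded nondegenerate pairing of $f \in L^2(\Gamma)$ with $h \in H^1(\Gamma)$. We use this, and the density of $H^1(\Gamma)$ in $H^{1/2}(\Gamma)$, throughout.

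\subsection{Operator theory}
We need two textbook theorems.

\begin{itemize}
\item[(F1)] \emph{The Wiener--Hopf index theorem} \cite[Chapter~XII]{GGK90}. Let $\omega \in L^1(\R)$ and $\hat\omega(\xi) = \int \omega(x) e^{i\xi x} \, dx$. If $\lambda \notin \hat\omega(\R) \cup \{0\}$, then
$$f \mapsto \int_0^\infty \omega(\cdot - y) f(y) \, dy - \lambda f$$
is Fredholm on $L^2(0,\infty)$. Its index is minus the winding number of $\hat\omega$ about $\lambda$.
\item[(F2)] \emph{The analytic Fredholm theorem} \cite[Corollary~XI.8.4]{GGK90}. Suppose that a holomorphic family of Fredholm operators between Banach spaces, defined on a connected open set, is invertible at one point. Then its inverse is meromorphic, with residues of finite rank. The family is invertible exactly off the poles.
\end{itemize}
Finally, the function $F_{g,h}(\lambda) = \ip{(A-\lambda)^{-1} g}{h}$ is the Cauchy transform of $\nu_{g,h}$. Thus, for $u \in \R$,
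\begin{align}
\nu_{g,h}(\{u\}) &= \lim_{y \to 0} \, (-iy) F_{g,h}(u+iy), \label{eq:atom} \\
d\nu_{g,h}(u) &= \lim_{y \to 0^+} \frac{F_{g,h}(u+iy) - F_{g,h}(u-iy)}{2\pi i} \, du, \label{eq:stone}
\end{align}
the second limit being a weak limit of measures.

\section{Analysis on the tangent wedge} \label{sec:wedge}

We begin with the mapping properties of $k$.

\begin{lemma} \label{lem:symbol}
\leavevmode
\begin{enumerate}
\item[(i)] $\Sigma$ is a Jordan curve, traced counterclockwise by $t \mapsto k(1/2+it)$. Its interior $\widetilde\Sigma$ lies in $\mre \lambda > 0$, is symmetric about $\R$, and meets $\R$ in $(0,b)$.
\item[(ii)] $k(\Pi) = \widetilde\Sigma$. For $\lambda \in \widetilde\Sigma$, the equation $k(\zeta) = \lambda$ has exactly two roots $\pm\zeta$ in $\Pi$, counted with multiplicity. This pair depends continuously on $\lambda$.
\item[(iii)] $k$ maps the lower half of $\Pi$ biholomorphically onto $D$, and the negative imaginary axis onto $(0,a)$. In $\Pi$, the sign of $\mim k(\zeta)$ is that of $\mre \zeta \cdot \mim \zeta$.
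\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation} \label{eq:edge}
k(1/2 + it) = b \, \frac{\cosh (\pi a t)}{\cosh (\pi t)} + i \cos(\pi a/2) \frac{\sinh (\pi a t)}{\cosh (\pi t)}.
\end{equation}
The real part is even, and it decreases strictly from $b$ to $0$ on $t \geq 0$, because $a \tanh(\pi a t) < \tanh(\pi t)$ for $t > 0$. The imaginary part is odd, has the sign of $t$, and tends to $0$ at infinity. This gives (i).

Since $k$ is even, it takes each edge of the positively oriented boundary of $\Pi$ once counterclockwise around $\Sigma$. Also, $k(\zeta) \to 0$ uniformly as $|\mim \zeta| \to \infty$. By the argument principle, $k$ assumes in $\Pi$ each value inside $\Sigma$ twice, and no value outside. The open mapping theorem excludes values on $\Sigma$ and gives the continuity of the roots. This proves (ii). In particular $a = k(0) < b$.

On $[0,1/2)$ and on $-i[0,\infty)$ the function $k$ is real, and it is injective by (ii). The images are therefore $[a,b)$ and $(0,a]$. With (ii), this yields the first sentence of (iii), and shows that $k$ is real only on the axes. So $\mim k$ has constant sign on each open quarter of $\Pi$, and \eqref{eq:edge} determines that sign.
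\end{proof}

After a rotation, the tangent wedge of $\Gamma$ is parametrized by $z_0(s) = s$ for $s \geq 0$ and $z_0(s) = |s| e^{i\alpha}$ for $s \leq 0$. Let $K_0$ be given by \eqref{eq:K} with $z_0$ in place of $z$, still acting on functions on $[-\ell,\ell]$. Note that $H^1(\Gamma)$ is the closed subspace of $H^1(-\ell,\ell)$ on which $f(-\ell) = f(\ell)$.

\begin{lemma} \label{lem:smooth}
The operator $K - K_0 \colon L^2(\Gamma) \to H^1(-\ell,\ell)$ is bounded. In particular, it is compact on $L^2(\Gamma)$ and on $L^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Put $B = K - K_0$ and $r = |s| + |t|$. We claim that
\begin{equation} \label{eq:B}
|B(s,t)| \leq C, \qquad |\partial_s B(s,t)| \leq C/r, \qquad st \neq 0.
\end{equation}
Fix a small $\delta > 0$, and suppose first that $st < 0$ and $|s|, |t| < \delta$. Then $|z_0(t) - z_0(s)| \geq r \sin(\alpha/2)$. By Taylor's formula, each of $z(t) - z(s)$, $z'(s)$, and $z'(t)$ equals its counterpart for $z_0$ times $1 + O(r)$. The same is then true of
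$$\frac{z'(t)}{z(t) - z(s)} \qquad \text{and of its $s$-derivative} \qquad \frac{z'(t) z'(s)}{(z(t) - z(s))^2}.$$
For $z_0$ these two expressions are $O(r^{-1})$ and $O(r^{-2})$, so \eqref{eq:B} follows.

In all other cases $K_0$ and $\partial_s K_0$ are bounded. Moreover, modulo $2\ell$, the points $s$ and $t$ lie together in $J = [\delta, 2\ell]$ or in $J = [0, 2\ell - \delta]$. On $J \times J$ the function
$$m(s,t) = \frac{z(t) - z(s)}{t-s} = \int_0^1 z'(s + \theta(t-s)) \, d\theta$$
is $C^2$ and has no zeros. Hence $\pi K = \mim (\partial_t m / m)$ is $C^1$ there, and \eqref{eq:B} is proved.

For fixed $t \neq 0$, both kernels are continuous at $s = 0$, since $z$ and $z_0$ are. Thus $B(\cdot,t)$ is Lipschitz on all of $[-\ell,\ell]$. By Fubini's theorem, $Bf$ has weak derivative $\int \partial_s B(s,t) f(t) \, dt$. The lemma now follows from \eqref{eq:B} and Hilbert's inequality, which says that the kernel $1/(s+t)$ is bounded on $L^2(0,\infty)$.
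\end{proof}

The kernel of $A_0 = \epsilon K_0$ vanishes for $st > 0$. For $st < 0$ it equals $\eta \, w(|s|,|t|)$, where
$$w(s,t) = \frac{\sin (\pi a)}{\pi} \, \frac{s}{s^2 + 2st \cos (\pi a) + t^2} > 0, \qquad s, t > 0.$$
The function $w(1,\cdot)$ has poles at $e^{i\pi(1 \mp a)}$ with residues $\pm 1/(2\pi i)$. Integration over a keyhole contour and homogeneity give the classical formula
\begin{equation} \label{eq:mellin}
\int_0^\infty w(s,t) \, t^\zeta \, dt = k(\zeta) s^\zeta, \qquad |\mre \zeta| < 1.
\end{equation}

\begin{lemma} \label{lem:wedge}
\leavevmode
\begin{enumerate}
\item[(i)] $A_0$ has norm at most $a$ on $L^\infty(\Gamma)$.
\item[(ii)] $A_0$ is bounded on $L^2(\Gamma)$, where $A_0 - \lambda$ is Fredholm of index $1$ for $\lambda \in \widetilde\Sigma$.
\item[(iii)] $\zeta \mapsto (A_0 - k(\zeta)) q_\zeta$ is a holomorphic map of $\Pi$ into $H^1(-\ell,\ell)$.
\end{enumerate}
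\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:mellin} with $\zeta = 0$.

Let $W$ be the operator with kernel $w$ on $L^2(0,\ell)$. Then $A_0$ acts as $W$ on functions with $f(-s) = \eta f(s)$, and as $-W$ on functions of the opposite parity. The unitary substitution $f \mapsto s^{1/2} f(s)$, $s = \ell e^{-x}$, turns $W$ into the Wiener--Hopf operator with integrable kernel $\omega(x) = e^{x/2} w(1,e^x)$. By \eqref{eq:mellin},
$$\hat\omega(\xi) = k(-1/2 + i\xi) = k(1/2 - i\xi),$$
which runs once clockwise around $\Sigma$. Since $\lambda$ is inside $\Sigma$ and $-\lambda$ is outside, (F1) shows that $W - \lambda$ has index $1$ and $-W - \lambda$ has index $0$. This proves (ii).

For $0 < s \leq \ell$, formula \eqref{eq:mellin} gives
$$(A_0 - k(\zeta)) q_\zeta(s) = k(\zeta)(1 - \phi(s)) s^\zeta - \int_0^\infty w(s,t) (1 - \phi(t)) \, t^\zeta \, dt.$$
Here $1 - \phi$ vanishes near $0$, $w(0,t) = 0$, and $|w| + |\partial_s w| \leq C t^{-2}$ for $0 \leq s \leq \ell$. The right side is therefore a holomorphic function of $\zeta \in \Pi$ with values in $C^1[0,\ell]$, and it vanishes at $s = 0$. Its even and odd extensions both lie in $H^1(-\ell,\ell)$, and (iii) follows.
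\end{proof}

\section{The resolvent on $\Gamma$} \label{sec:gamma}

For $\zeta \in \Pi \setminus \{0\}$ we have $q_\zeta \notin H^1(\Gamma)$, since $\zeta s^{\zeta - 1}$ is not square integrable at $0$. If $\mre \zeta > 0$, then $q_\zeta \in W^{1,p}(\Gamma)$ for some $p > 1$, and so $q_\zeta \in H^{1/2}(\Gamma)$ by the Sobolev embedding theorem.

\begin{theorem} \label{thm:T}
Formula \eqref{eq:T} defines a holomorphic family $T(\zeta)$, $\zeta \in \Pi$, of Fredholm operators of index $0$. It is invertible when $\mre \zeta > 0$ and $\mim \zeta \neq 0$, and its inverse is meromorphic in $\Pi$.
\end{theorem}

\begin{proof}
The map $\zeta \mapsto q_\zeta \in L^2(\Gamma)$ is holomorphic in $\Pi$. By Lemmas~\ref{lem:smooth} and~\ref{lem:wedge}(iii), so is $\zeta \mapsto (A - k(\zeta)) q_\zeta \in H^1(-\ell,\ell)$. Its values lie in $H^1(\Gamma)$, because $q_\zeta$ vanishes near the point $z(\ell)$, and $Kq_\zeta$ is therefore continuous there. As $A$ is bounded on $H^1(\Gamma)$ by (L1), the family $T$ is holomorphic.

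Let $\lambda = k(\zeta)$. By Lemmas~\ref{lem:smooth} and~\ref{lem:wedge}(ii), $A - \bar\lambda$ is Fredholm of index $1$ on $L^2(\Gamma)$. By (L1),
$$A - \lambda = S (A - \bar\lambda)^* S^{-1} \quad \text{on } H^1(\Gamma),$$
so this operator has index $-1$. Adding one dimension to its domain produces $T(\zeta)$, which thus has index $0$.

Suppose that $\mre \zeta > 0$, $\mim \zeta \neq 0$, and $T(\zeta)(c,f) = 0$. Then $\lambda \notin \R$ and $cq_\zeta + f \in H^{1/2}(\Gamma)$, so self-adjointness forces $cq_\zeta + f = 0$. Since $q_\zeta \notin H^1(\Gamma)$, we get $(c,f) = 0$. Hence $T(\zeta)$ is injective, and therefore invertible. The last assertion is (F2).
\end{proof}

Define a meromorphic family $R(\zeta) \colon H^1(\Gamma) \to L^2(\Gamma)$ by
$$R(\zeta) g = c q_\zeta + f, \qquad (c,f) = T(\zeta)^{-1} g.$$
For $\mre \zeta > 0$ this is an $H^{1/2}$-solution of $(A - k(\zeta)) h = g$. Consequently
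\begin{equation} \label{eq:R}
R(\zeta) g = (A - k(\zeta))^{-1} g, \qquad \mre \zeta > 0, \quad \mim \zeta \neq 0.
\end{equation}
Put $R_\pm(\lambda) = R(\mp \mu(\lambda))$ for $\lambda \in D$. By Lemma~\ref{lem:symbol}(iii),
\begin{equation} \label{eq:Rpm}
R_\pm(\lambda) g = (A - \lambda)^{-1} g, \qquad \pm \mim \lambda > 0.
\end{equation}

\begin{lemma} \label{lem:poles}
Let $u \in (0,a)$. For either sign, $\lambda \mapsto T(\mp\mu(\lambda))^{-1}$ has a simple pole at $u$ if $u$ is an eigenvalue of $A$, and is regular at $u$ otherwise. The residue of $R_\pm$ at $u$ is $-E(\{u\})$, restricted to $H^1(\Gamma)$.
\end{lemma}

\begin{proof}
Let $g, h \in H^1(\Gamma)$. By \eqref{eq:Rpm} and \eqref{eq:atom}, the meromorphic function $\ip{R_\pm(\lambda) g}{h}$ has at most a simple pole at $u$, with residue $-\ip{E(\{u\}) g}{h}$. Since the pairing is nondegenerate, $R_\pm$ has at most a simple pole, with the stated residue. By density, this residue is nonzero exactly when $u$ is an eigenvalue. Finally, $T^{-1}$ and $R$ have poles of the same order at any $\zeta \neq 0$, because the map $(c,f) \mapsto cq_\zeta + f$ is injective and holomorphic in $\zeta$.
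\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $H_\lambda = T(-\mu(\lambda))^{-1}$. The decomposition is \eqref{eq:Rpm}, and it is unique because $q_{-\mu(\lambda)} \notin H^1(\Gamma)$. Theorem~\ref{thm:T} gives the continuation, and Lemma~\ref{lem:poles} describes its poles in $(0,a)$. If $u$ is not an eigenvalue, then $R_+(u+iy) g \to R_+(u) g$ in $L^2(\Gamma)$. The limit is the unique solution of the stated form, since $T(-\mu(u))$ is invertible.
\end{proof}

To the right of $a$ we use Radon's argument \cite{Rad19}.

\begin{lemma} \label{lem:outside}
The spectrum of $A$ in $(a,\infty)$ consists of isolated eigenvalues of finite multiplicity.
\end{lemma}

\begin{proof}
For $|\lambda| > a$, the operator $A - \lambda$ on $L^\infty(\Gamma)$ is a compact perturbation of an invertible one, by Lemmas~\ref{lem:smooth} and~\ref{lem:wedge}(i). By (F2), its inverse $G(\lambda)$ is meromorphic in $|\lambda| > a$. For $g, h \in H^1(\Gamma) \subset L^\infty(\Gamma)$, the Neumann series shows that $F_{g,h}(\lambda) = \ip{G(\lambda) g}{h}$ when $|\lambda|$ is large. By analyticity this holds for all nonreal $\lambda$ with $|\lambda| > a$. By \eqref{eq:stone} and density, $E$ vanishes on $(a,\infty)$ off the poles of $G$. At a pole $u$, formula \eqref{eq:atom} shows that $-E(\{u\})$ agrees on $H^1(\Gamma)$ with the residue of $G$, so it has finite rank.
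\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Recall that $a < b$ and that $A = \pm K$. In view of (L3) and Lemma~\ref{lem:outside}, it remains to consider the eigenvalues $u \in (0,b)$ of $A$. They have finite multiplicity, since $A - u$ is Fredholm on $L^2(\Gamma)$.

Let $u = k(\zeta) \in (0,b)$, and suppose that $R$ is regular at both $\zeta$ and $-\zeta$. For small $y > 0$, one of the roots of $k = u + iy$ satisfies the conditions in \eqref{eq:R}, and it is close to $\zeta$ or $-\zeta$. Hence $F_{g,h}(u+iy)$ stays bounded as $y \to 0^+$, for all $g, h \in H^1(\Gamma)$, and $E(\{u\}) = 0$ by \eqref{eq:atom}. Thus every eigenvalue in $(0,b)$ is the image under $k$ of a pole of $R$. If eigenvalues accumulated at a point of $(0,b)$, then by Lemma~\ref{lem:symbol}(ii) the poles would accumulate in $\Pi$, which is impossible.
\end{proof}

\section{The spectral measure} \label{sec:res}

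Let $I$ be the open set of points of $(0,a)$ that are not eigenvalues of $A$, and put
$$Q(\lambda) = \frac{R_+(\lambda) - R_-(\lambda)}{2\pi i} \colon H^1(\Gamma) \to L^2(\Gamma).$$
The residues in Lemma~\ref{lem:poles} cancel, so $Q$ is holomorphic in a neighborhood of the whole interval $(0,a)$.

\begin{lemma} \label{lem:rank}
For $u \in I$, the operator $Q(u)$ has rank exactly one.
\end{lemma}

\begin{proof}
Write $-\mu(u) = it$, where $t > 0$. Both $T(it)$ and $T(-it)$ are invertible. In particular,
$$H^1(\Gamma) = (A-u) H^1(\Gamma) + \C g_0, \qquad g_0 = (A-u) q_{it}.$$
For $f \in H^1(\Gamma)$ we have $R_\pm(u)(A-u) f = f$, so $Q(u)$ vanishes on the first summand. Furthermore, $R_+(u) g_0 = q_{it}$, while $R_-(u) g_0 \in \C q_{-it} + H^1(\Gamma)$. These two functions differ, because there is no constant $c$ for which $s^{it} - c s^{-it}$ has a limit as $s \to 0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
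Let $g, h \in H^1(\Gamma)$. By \eqref{eq:Rpm}, the functions in \eqref{eq:stone} converge locally uniformly on $I$. Therefore
$$d\nu_{g,h} = \tau_{g,h} \, du \quad \text{on } I, \qquad \tau_{g,h}(u) = \ip{Q(u) g}{h},$$
and $\tau_{g,h}$ is real analytic on $(0,a)$. By density, $E$ vanishes on the null subsets of $I$. Thus $\nu_{g,h}$ has a density $\tau_{g,h} \in L^1(I)$ for all $g, h \in H^{1/2}(\Gamma)$, and
\begin{equation} \label{eq:L1}
\|\tau_{g,h}\|_{L^1(I)} \leq \|g\|_{\mathcal{E}'} \|h\|_{\mathcal{E}'}.
\end{equation}

Since $Q \neq 0$, polarization provides $h \in H^1(\Gamma)$ with $\tau_{h,h} \not\equiv 0$. Fix this $h$. By analyticity, $\tau_{h,h} > 0$ almost everywhere on $I$. Since $Q(u)$ has rank one,
$$\tau_{g,g} \, \tau_{h,h} = \tau_{g,h} \, \tau_{h,g} = |\tau_{g,h}|^2, \qquad g \in H^1(\Gamma).$$
By \eqref{eq:L1} and passage to an almost everywhere convergent subsequence, this identity holds almost everywhere for every $g \in H^{1/2}(\Gamma)$. Hence
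$$Ug = \tau_{g,h} / \sqrt{\tau_{h,h}}$$
satisfies $|Ug|^2 = \tau_{g,g}$, and defines an isometry $U \colon \ran E(I) \to L^2(0,a)$. By the spectral theorem, $UAg(u) = u \, Ug(u)$, and $UE(\Lambda) h = 1_\Lambda \sqrt{\tau_{h,h}}$ for Borel sets $\Lambda \subset I$. The latter functions span a dense subspace, so $U$ is unitary.

The part of $A$ in $I$ is thus unitarily equivalent to multiplication by $u$ on $L^2(0,a)$. Applying the same argument to $-A$ takes care of $(-a,0)$. What remains of the spectrum is countable, by Theorem~\ref{thm:A} and Lemma~\ref{lem:outside}, and so it carries only point masses.
\end{proof}

\section{Final remarks}

\subsection{Generalized eigenfunctions}
The last proof also contains the eigenfunction expansion of \cite[Section~6]{Per21}. For $u \in I$ with $\tau_{h,h}(u) > 0$, let
$$e(u) = \tau_{h,h}(u)^{-1/2} Q(u) h \in L^2(\Gamma).$$
Then $(A-u) e(u) = 0$, because $(A-u) R_\pm(u) h = h$. Moreover, $Ug(u) = \overline{\ip{e(u)}{g}}$ for $g \in H^1(\Gamma)$.

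\subsection{The origin}
It is conjectured in \cite{Per21} that $K$ has only finitely many eigenvalues when $\alpha < \pi$. For one corner, Theorem~\ref{thm:A} reduces the question to an arbitrarily small neighborhood of $\lambda = 0$. The threshold $\lambda = a$ is accessible because it corresponds to the interior point $\zeta = 0$ of $\Pi$. The origin corresponds to $|\mim \zeta| \to \infty$, where our argument gives no information.

\end{document}
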